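\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Reeb flows on tangent cones]{Reeb flows on tangent cones of almost Hermitian manifolds with Ricci curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
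Let $X$ be a noncollapsed Gromov-Hausdorff limit of almost Hermitian manifolds of real dimension $2n$, with Ricci curvature bounded below and $d\omega$ locally bounded in $L^{2n}$. Nothing is assumed about the Nijenhuis tensor. We prove that the cross section of each tangent cone of $X$ carries a one-parameter group of isometries $\sigma_t$ which moves every point by exactly $|t|$ for $|t|\le c(n)\Theta$, where $\Theta$ is the volume density. The exponent $2n$ and the linear dependence on $\Theta$ are optimal. This weakens the hypothesis and strengthens the conclusion of a theorem of G. Liu on K\"ahler limits. We also show that tangent cones of almost K\"ahler limits need not be K\"ahler.
\end{abstract}
\maketitle

\section{\bf{Introduction}}

By Cheeger and Colding \cite{CC1}, tangent cones of noncollapsed Ricci limit spaces are metric cones. In \cite{L}, Liu found that the K\"ahler condition forces a further symmetry:

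\begin{theorem}[Liu]\label{liu}
Let $X$ be a noncollapsed pointed Gromov-Hausdorff limit of complete K\"ahler manifolds with a uniform lower Ricci bound. Then $\mathbb R$ acts isometrically and locally freely on the cross section of every tangent cone of $X$.
\end{theorem}

The complex geometry behind this action is now well understood. Extending work of Donaldson and Sun \cite{DS}, Liu and Sz\'ekelyhidi \cite{LS} showed that each such cone is homeomorphic to a normal affine variety, on which the homotheties extend to a linear torus action. Dai and Liu \cite{DL} recently proved that $X$ itself is a normal complex space. These results are proved with holomorphic functions, and the proof of theorem \ref{liu} uses that $J$ is parallel.

We address two questions. The first is whether the symmetry needs a complex structure at all. The second is how free the action is. A lower Ricci bound gives no control of the injectivity radius, and $\Sigma$, the cross section, may have a dense singular set. So it is not clear that an orbit minimizes length on any interval.

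For a cone $\cC=C(\Sigma)$ of dimension $2n$ with vertex $o$, let $\Theta\in(0,1]$ be the ratio of the volume of $B(o,1)$ to that of the unit ball in $\mathbb R^{2n}$. We always assume $n\ge2$, since for $n=1$ the cross section is a circle of length $2\pi\Theta$. Here is our main result.

\begin{theorem}\label{main}
There is a constant $c(n)>0$ with the following property. Let $(X,p_\infty)$ be the pointed Gromov-Hausdorff limit of complete almost Hermitian manifolds $(M_i,g_i,J_i,p_i)$ of real dimension $2n$, with $\Ric(M_i)\ge-(2n-1)$ and $\vol B(p_i,1)\ge v>0$. Assume that the fundamental forms $\omega_i$ satisfy
\begin{equation}\label{hyp}
\sup_i\int_{B(p_i,R)}|d\omega_i|^{2n}<\infty\qquad\text{for every }R>0.
\end{equation}
Let $C(\Sigma)$ be a tangent cone at a point of $X$, with volume density $\Theta$. Then there is a one-parameter group $\sigma_t$ of isometries of $\Sigma$ such that
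\begin{equation}\label{cw}
d_\Sigma(x,\sigma_t x)=|t|\qquad\text{for all }x\in\Sigma\text{ and all }|t|\le c(n)\Theta .
\end{equation}
\end{theorem}

Thus every orbit is a unit speed geodesic, and every closed orbit has length at least $2c(n)\Theta$. In particular, the action is locally free. Condition (\ref{hyp}) is automatic for almost K\"ahler manifolds, that is, symplectic manifolds with compatible metrics. To my knowledge, (\ref{cw}) is new also for K\"ahler-Einstein limits.

\begin{remark}
The dependence on $\Theta$ is optimal. Let $\mathbb C_\beta$ be the flat cone of angle $2\pi\beta<2\pi$. Then $\mathbb C^{n-1}\times\mathbb C_\beta$ is a limit of K\"ahler manifolds of nonnegative curvature, and $\Theta=\beta$. Every isometry of its cross section preserves the singular sphere, hence the circle at distance $\pi/2$ from it. This circle has diameter $\pi\beta$. So (\ref{cw}) fails for $|t|>\pi\Theta$, whatever the choice of $\sigma_t$. We do not determine the best constant; it is natural to ask whether $c(n)=\pi$.
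\end{remark}

\begin{remark}
Theorem \ref{ex} below shows that the exponent in (\ref{hyp}) cannot be lowered. The volume bound is also needed: flat K\"ahler surfaces can collapse to $\mathbb R^3$, whose cross section has no locally free flow.
\end{remark}

\begin{cor}\label{cor1}
Let $(M^{2n},g,J,p)$ be a complete almost Hermitian manifold with $\Ric\ge0$ and maximal volume growth. Assume $\int_{B(p,R)}|d\omega|^2=o(R^{2n-2})$ as $R\to\infty$. Then the conclusion of theorem \ref{main} holds for every tangent cone at infinity.
\end{cor}

On a compact manifold, a Killing field of constant length generates isometries of constant displacement for a time depending on the injectivity radius; see Berestovskii and Nikonorov \cite{BN}. For Reeb fields, the volume suffices.

\begin{cor}\label{cor2}
Let $\Sigma^{2n-1}$ be a compact K-contact manifold with $\Ric\ge2n-2$, for instance a Sasaki-Einstein manifold. Then its Reeb flow satisfies (\ref{cw}) with $\Theta=\vol(\Sigma)/\vol(S^{2n-1})$.
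\end{cor}

\begin{theorem}\label{ex}
There are complete almost Hermitian structures on $\mathbb R^{2n}$ with $\Ric\ge0$ and maximal volume growth, whose tangent cone at infinity has a smooth cross section $\Sigma$, of each of the following kinds.
\begin{enumerate}
\item[(a)] For $n\ge2$: $|d\omega|\le C/(1+r)$, and $\Sigma$ has no nontrivial isometry. Consequently, theorem \ref{main} fails if the exponent $2n$ in (\ref{hyp}) is replaced by a smaller one.
\item[(b)] For $n\ge3$: $d\omega=0$, and the metric of $C(\Sigma)\setminus\{o\}$ is not K\"ahler for any complex structure.
\end{enumerate}
\end{theorem}

Let us describe the proof and the sources of its ideas. As in \cite{L}, we start from the vector field $J\nabla\rho$, where $\rho$ is the Cheeger-Colding approximation of $r^2/2$. We have no bound on $\nabla J$, but two integral identities show that this field is almost Killing. The model is Blair's theorem that a contact metric manifold of dimension $2n-1$ with $\Ric(\xi,\xi)\ge2n-2$ is K-contact \cite{Bl}. A related result for smooth manifolds is the almost K\"ahler splitting theorem of Nguyen, Ning and Pusey-Nazzaro \cite{NNP}.

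To prove (\ref{cw}), we establish on the singular space $\Sigma$ a horizontal Bochner inequality of the type introduced by Baudoin and Garofalo \cite{BG}. We then run a heat flow with separate horizontal and vertical times. A shortcut between two points of an orbit slows the growth of the entropy, and this forces $\Theta$ to be small. The argument is an analytic counterpart of Anderson's volume estimate for short noncontractible loops \cite{An}. For the relation between entropy and volume, see Ni \cite{Ni}.

\section{\bf{Preliminary results}}

Let $(M,g,J)$ be almost Hermitian, with $\omega=g(J\cdot,\cdot)$ and Nijenhuis tensor $N$. By \cite[Chapter IX, Proposition 4.2]{KN}, $\la(\nabla_YJ)V,Z\ra$ is a universal linear combination of $d\omega(Y,V,Z)$, $d\omega(Y,JV,JZ)$ and $\la N(V,Z),JY\ra$. The last expression changes sign when $(Y,Z)$ is replaced by $(JY,JZ)$. Hence
\begin{equation}\label{alg}
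|\la(\nabla_YJ)V,Z\ra+\la(\nabla_{JY}J)V,JZ\ra|\le C(n)|d\omega||Y||V||Z|.
\end{equation}
In other words, $Y\mapsto(\nabla_YJ)V$ anticommutes with $J$ up to an error $O(|d\omega||V|)$.

\begin{definition}
A metric cone $(\cC,o)$ is \emph{admissible} if it is the noncollapsed pointed limit of complete almost Hermitian manifolds $(N_i^{2n},q_i)$ such that $\Ric(N_i)\ge-\epsilon_i\to0$ and $\int_{B(q_i,R)}|d\omega_i|^2\to0$ for every $R$.
\end{definition}

Fix an admissible cone $\cC=C(\Sigma)$ and let $r=d(o,\cdot)$. The remaining facts of this section are purely Riemannian. All Laplacians are nonpositive operators, and we pass to subsequences without comment. Weak and strong convergence of tensor fields along $N_i\to\cC$ is meant locally in $L^2$, in the sense of Honda \cite{H}.

\begin{prop}\label{conv}
\begin{enumerate}
\item[(a)] \textup{(\cite{CC1}; see \cite[Section 3]{LS}.)} There are smooth functions $\rho_i$ on $B(q_i,R_i)$, $R_i\to\infty$, with $\Delta\rho_i=2n$, such that on each fixed ball $\rho_i\to r^2/2$ uniformly, $|\nabla\rho_i|$ is uniformly bounded, and $\int|\Hess\rho_i-g_i|^2\to0$.
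\item[(b)] \textup{(\cite{AH}.)} On any fixed ball, a harmonic function on $\cC$ is a uniform limit of uniformly Lipschitz harmonic functions on balls in $N_i$. A compactly supported Lipschitz function is a strong $W^{1,2}$ limit of smooth functions with uniformly bounded supports.
\item[(c)] \textup{(\cite{H}.)} An $L^2$ bounded sequence of tensor fields has a weakly convergent subsequence. Norms are lower semicontinuous, and weak convergence with convergence of norms is strong convergence. Contraction with a uniformly bounded, strongly convergent sequence preserves both kinds of convergence. Functions bounded in $W^{1,2}$ subconverge strongly, with weakly convergent gradients.
\item[(d)] \textup{(\cite[Theorems 1.3--1.5]{H}.)} Suppose $f_i\to f$ on an open set, where $f_i$ is smooth and $f_i,\nabla f_i,\Delta f_i$ are uniformly bounded. Then $\nabla f_i\to\nabla f$ strongly. The Hessians are locally bounded in $L^2$ and converge weakly to a symmetric tensor $\Hess f$ with trace $\Delta_\cC f$. If also $\Delta f_i$ converges strongly, then for compactly supported Lipschitz $\Psi\ge0$,
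\begin{equation}\label{honda}
\int\Psi|\Hess f|^2\le\int-\tfrac12\la\nabla\Psi,\nabla|\nabla f|^2\ra+\Psi(\Delta_\cC f)^2+\Delta_\cC f\,\la\nabla\Psi,\nabla f\ra .
\end{equation}
\end{enumerate}
\end{prop}

Put $m=2n-1$ and $k=2n-2$. Write the volume measure of $\cC$ as $r^{m}dr\,d\mu$. By Ketterer \cite{Ke}, $(\Sigma,d_\Sigma,\mu)$ is a compact $RCD^*(m-1,m)$ space. We denote its Laplacian by $\Delta$, the inner product of gradients by $\Gamma(f,g)$, and we write $\Gamma(f)=\Gamma(f,f)$. A function $f\in W^{1,2}(\Sigma)$ has $\Gamma(f)\le1$ almost everywhere if and only if it has a $1$-Lipschitz representative \cite{AGS}. On the cone,
$$|\nabla f|^2=(\partial_rf)^2+r^{-2}\Gamma(f),\qquad\Delta_\cC=\partial_r^2+mr^{-1}\partial_r+r^{-2}\Delta .$$
Every harmonic function on $\cC$ expands into terms $r^\alpha\phi$, where $\alpha\ge0$ and $-\Delta\phi=\alpha(\alpha+k)\phi$. See \cite{Di}.

Let $p_t$ be the heat kernel of $\Sigma$. It is positive and Lipschitz in both variables. Volume comparison gives $C(n)^{-1}\Theta R^m\le\mu(B(x,R))\le C(n)R^m$ for $R\le\pi$. So the two-sided Gaussian bounds \cite{JLZ} and the Li-Yau inequality \cite{GM} show that $p=p_t(x,\cdot)$ satisfies, for $0<t\le1$,
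\begin{equation}\label{heat}
\log\Theta-C(n)\le-\int_\Sigma p\log p-\frac m2\log t\le C(n),\qquad\int_\Sigma\frac{\Gamma(p)}{p}\le\frac m{2t}.
\end{equation}

The spectrum of $\Delta$ is discrete. Let $\cE$ be the space of finite sums of eigenfunctions and let $\cA=\bigcap_jD(\Delta^j)$. The norm of $e^{t\Delta}:L^2\to\mathrm{Lip}(\Sigma)$ is bounded by a power of $1/t$ as $t\to0$. Hence $\cA$ embeds continuously in $\mathrm{Lip}(\Sigma)$.

\section{\bf{Proof of the main theorem}}

\begin{claim}\label{adm}
Under the assumptions of theorem \ref{main}, every tangent cone is admissible.
\end{claim}
\begin{proof}
Let the cone be the limit of $(X,r_j^{-1}d,q)$. We may assume that the measures $|d\omega_i|^{2n}d\vol$ converge to a Radon measure $\nu$ on $X$. These measures do not change when the metric is rescaled. Choose $L_j\to\infty$ with $L_jr_j\to0$. Then $\nu(B(q,2L_jr_j)\setminus\{q\})\to0$. If $i(j)$ increases fast enough, the manifolds $N_j=(M_{i(j)},r_j^{-2}g_{i(j)})$, with suitable base points $q_j$, converge to the cone, and
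$$\int_{B(q_j,L_j)\setminus B(q_j,1/L_j)}|d\omega|^{2n}\to0,\qquad\int_{B(q_j,1/L_j)}|d\omega|^{2n}\le C.$$
Since $2n>2$, H\"older's inequality gives $\int_{B(q_j,R)}|d\omega|^2\to0$ for each $R$.
\end{proof}

We will prove (\ref{cw}) for every admissible cone $\cC=C(\Sigma)$. There are five steps.

\medskip
\noindent{\bf Step 1. An almost Killing field.} Define $V_i=\nabla\rho_i$ and $W_i=J_iV_i$.

\begin{prop}\label{kill}
For every $R$, $\int_{B(q_i,R)}|\nabla W_i-J_i|^2\to0$.
\end{prop}
\begin{proof}
We drop the index $i$. Constants depend on $n$ and $R$. Let $\varphi=\varphi(\rho)$ be a cutoff with values in $[0,1]$, equal to $1$ on $B(q,R)$ and supported in $B(q,3R)$. Put $e=|\Hess\rho-g|+|d\omega|$. It tends to $0$ in $L^2(B(q,3R))$. As $\nabla_YW=J\nabla_YV+(\nabla_YJ)V$, (\ref{alg}) gives
\begin{equation}\label{dec}
\nabla W=J+S+A+O(e),
\end{equation}
where $S$ is symmetric, $A$ is skew, and both anticommute with $J$.

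We first estimate $A$. Let $\theta$ be the one-form dual to $W$ and let $\alpha=\la A\cdot,\cdot\ra$. Then $\beta:=d\theta-2\omega=2\alpha+O(e)$ and $d\beta=-2d\omega$. By Stokes' theorem,
$$\int\varphi\,d\theta\wedge\beta\wedge\omega^{n-2}=-\int\varphi'\,d\rho\wedge\theta\wedge\beta\wedge\omega^{n-2}+\int\varphi\,\theta\wedge d(\beta\wedge\omega^{n-2}).$$
The form $\alpha$ has type $(2,0)+(0,2)$. So $\alpha\wedge\omega^{n-2}$ has zero product with the $(1,1)$-forms $\omega$ and $d\rho\wedge\theta$, while $\alpha\wedge\alpha\wedge\omega^{n-2}$ is a positive constant times $|A|^2d\vol$. Also $|d(\beta\wedge\omega^{n-2})|\le Ce(1+|\beta|)$. Therefore
$$\int\varphi|A|^2\le C\int_{B(q,3R)}(e+e^2)+C\int\varphi e|A|,$$
and $\int\varphi|A|^2\to0$.

Next we estimate $S$, using the identity
$$\dv\big(\nabla_WW-(\dv W)W\big)=\Ric(W,W)+\tr(\nabla W\circ\nabla W)-(\dv W)^2 .$$
Multiply by $\varphi$ and integrate. Since $\la V,W\ra=0$, we have $W\varphi=0$ and $\la V,\nabla_WW\ra=-\Hess\rho(W,W)$. Thus the left side gives
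$$\int\varphi'\Hess\rho(W,W)=\int\varphi'|V|^2+o(1)=-2n\int\varphi+o(1).$$
An endomorphism which anticommutes with $J$ is trace free. So (\ref{dec}) gives $\dv W=O(e)$ and
$$\tr(\nabla W\circ\nabla W)=-2n+|S|^2-|A|^2+O\big(e(1+e+|S|+|A|)\big).$$
The terms $-2n\int\varphi$ cancel. As $\Ric\ge-\epsilon_i$, we are left with
$$\int\varphi|S|^2\le\int\varphi|A|^2+C\int\varphi e(|S|+|A|)+o(1).$$
Hence $\int\varphi|S|^2\to0$.
\end{proof}

\noindent{\bf Step 2. The flow.} By proposition \ref{conv}, $V_i\to V=r\partial_r$ strongly, and $W_i$ converges weakly to a vector field $W$ with $|W|\le r$ and $\la V,W\ra=0$.

\begin{claim}\label{strong}
$|W|=r$ almost everywhere, and $W_i\to W$ strongly.
\end{claim}
\begin{proof}
Almost every $y\in\cC$ is regular \cite{CC2} and is a Lebesgue point of $|W|^2$. Fix such a point, $y_i\to y$ and $\eta>0$. For small $\delta$ and large $i$, there are harmonic functions $b_{1},\dots,b_{2n}$ on $B(y_i,2\delta)$ with $|\nabla b_a|\le C(n)$, such that $\sum|\la\nabla b_a,\nabla b_c\ra-\delta_{ac}|$ has average at most $\eta$ on $B(y_i,\delta)$; see \cite{CC1}. Then the averages of $\sum_a(W_ib_a)^2$ and of $|W_i|^2=|V_i|^2$ differ by at most $C\eta$, where $C$ depends only on $n$ and $r(y)$. The same holds for $W$ and the limits of the $b_a$.

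By proposition \ref{kill}, for fixed $\delta$ the functions $W_ib_a$ are bounded in $W^{1,2}$. So they converge strongly. It follows that the averages of $|W|^2$ and $r^2$ on $B(y,\delta)$ differ by at most $2C\eta$. Let $\delta\to0$ and then $\eta\to0$. This gives $|W|=r$, and so the norms of $W_i$ converge.
\end{proof}

\begin{claim}\label{harm}
If $b$ is harmonic on $\cC$, so is $Wb$.
\end{claim}
\begin{proof}
On a large ball, approximate $b$ by harmonic functions $b_i$. Then $W_ib_i$ is locally bounded in $W^{1,2}$ and converges to $Wb$. For compactly supported $\psi$, integrating $\dv(\la\nabla b_i,\nabla\psi\ra W_i)$ gives
$$\int\la\nabla(W_ib_i),\nabla\psi\ra=\int(\mathcal L_{W_i}g_i)(\nabla b_i,\nabla\psi)-(\dv W_i)\la\nabla b_i,\nabla\psi\ra .$$
By proposition \ref{kill}, the right side is $o(1)\|\nabla\psi\|_{L^2}$. Pass to the limit using proposition \ref{conv}(b).
\end{proof}

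We regard functions on $\Sigma$ as functions on $\cC\setminus\{o\}$ which are independent of $r$. Apply claim \ref{harm} to $b=r^\alpha\phi$. Since $|Wb|\le Cr^\alpha$ for all $r>0$, the expansion of $Wb=r^\alpha W\phi$ contains only the exponent $\alpha$. So $W\phi$ is independent of $r$ and lies in the same eigenspace as $\phi$. By density, $W$ induces an operator
$$\xi:W^{1,2}(\Sigma)\to L^2(\Sigma),\qquad\xi f=Wf,\qquad(\xi f)^2\le\Gamma(f).$$
It satisfies the Leibniz and chain rules and preserves each eigenspace. As $\xi1=0$, we get $\int\xi f=0$ for all $f$. Hence $\xi$ is skew-symmetric. It also preserves $\cA$ and is bounded from $D(\Delta)$ to $W^{1,2}$. Exponentiating on each eigenspace, we obtain an orthogonal group $U_t=e^{t\xi}$ on $L^2(\Sigma)$ which commutes with $\Delta$ and $\xi$.

\begin{claim}\label{flow}
$U_tf=f\circ\sigma_t$ for a one-parameter group $\sigma_t$ of measure preserving isometries of $\Sigma$. Moreover, $d_\Sigma(x,\sigma_tx)\le|t|$.
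\end{claim}
\begin{proof}
Let $f\in\cE$, and let $F:\mathbb R\to\mathbb R$ be smooth with bounded derivative. Then $w=F(U_tf)$ solves $\partial_tw=\xi w$. Projecting to the eigenspaces gives $F(U_tf)=U_tF(f)$, and this extends to all $f\in L^2$. So $U_t$ preserves sup norms and products of bounded functions.

For $f\in\cE$, the formula $2\Gamma(f)=\Delta f^2-2f\Delta f$ now gives $\Gamma(U_tf)^{1/2}=U_t(\Gamma(f)^{1/2})$. This extends to $W^{1,2}$, so $U_t$ preserves Lipschitz constants. Thus $U_t$ is an automorphism of the algebra of continuous functions, and the corresponding homeomorphism $\sigma_t$ is an isometry. It preserves $\mu$ because $\int U_tf=\int f$. Finally, $|U_tf-f|\le|t|\,\|\xi f\|_\infty\le|t|$ for every $1$-Lipschitz $f$.
\end{proof}

\noindent{\bf Step 3. A horizontal Bochner inequality.} From now on, integrals are over $(\Sigma,\mu)$ unless stated otherwise, and $C$ depends only on $n$. For $\lambda\ge0$, define
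$$\Delta_\lambda=\Delta+(\lambda-1)\xi^2,\qquad\Gamma_\lambda(f,g)=\Gamma(f,g)+(\lambda-1)\,\xi f\,\xi g .$$
Then $\Gamma_\lambda(f)\ge0$ and $\int\Gamma_\lambda(f,g)=-\int g\Delta_\lambda f$. The operator $\Delta_0$ is the horizontal Laplacian. For $\psi\in\cA$ and $f\in D(\Delta)$, put
$$B_\lambda(\psi,f)=\int\tfrac12\Delta_\lambda\psi\,\Gamma_\lambda(f)+\psi(\Delta_\lambda f)^2+\Delta_\lambda f\,\Gamma_\lambda(\psi,f).$$
If $f\in\cA$, the last two terms integrate to $-\int\psi\Gamma_\lambda(f,\Delta_\lambda f)$, and we have
\begin{equation}\label{Bl}
B_\lambda(\psi,f)=B_0(\psi,f)+\int\psi\big(2\lambda\Gamma_0(\xi f)+\lambda^2(\xi^2f)^2\big).
\end{equation}
Indeed, expanding in $\lambda$ reduces (\ref{Bl}) to the identities
\begin{align*}
\int\tfrac12\xi^2\psi\,\Gamma_0(f)-\psi\Gamma_0(f,\xi^2f)&=\int\psi\Gamma_0(\xi f),\\
\int\tfrac12\Delta_\lambda\psi\,(\xi f)^2-\psi\,\xi f\,\Delta_\lambda\xi f&=\int\psi\Gamma_\lambda(\xi f).
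\end{align*}
The first comes from differentiating $\int U_{-t}\psi\,\Gamma_0(f)=\int\psi\Gamma_0(U_tf)$ twice. The second is an integration by parts.

\begin{prop}\label{boch}
For $0\le\psi\in\cA$ and $f\in D(\Delta)$,
$$B_0(\psi,f)\ge\int\psi\Big(\frac1k(\Delta_0f)^2-4\sqrt{\Gamma_0(f)\Gamma_0(\xi f)}\Big).$$
\end{prop}
\begin{proof}
Both sides are continuous on $D(\Delta)$, so we may assume $f\in\cE$. Then $f=\sum r^{-\alpha_a}b_a$ with $b_a$ harmonic on $\cC$. On the annulus $1<r<4$, approximate $f$ by $f_i=\sum(2\rho_i)^{-\alpha_a/2}b_{a,i}$, where $b_{a,i}\to b_a$ are harmonic. By the chain rule, $\Delta f_i$ is expressed through $\rho_i$, $b_{a,i}$ and inner products of their gradients. So it is bounded and converges strongly, and proposition \ref{conv}(d) applies. Write $H=\Hess f$, and let $\Pi$ be the orthogonal projection onto $\{V,W\}^\perp$. By claim \ref{strong}, $V/r$ and $W/r$ are orthonormal, and $|\Pi\nabla g|^2=r^{-2}\Gamma_0(g)$ for $g\in W^{1,2}(\Sigma)$.

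Passing to the limit in $\nabla(V_if_i)=\Hess f_i(V_i)+\Hess\rho_i(\nabla f_i)$ gives $H(V)=-\nabla f$. So $H(V,V)=0$.

Next, the fields $Y_i=\nabla f_i-(2\rho_i)^{-1}(W_if_i)W_i$ converge strongly to $\Pi\nabla f$. Let $Y'$ be a weak limit of $J_iY_i$. Then $|Y'|\le|\Pi\nabla f|$. Also $\la Y',W\ra=0$, because $\la J_iY_i,W_i\ra=\la Y_i,V_i\ra\to0$. By proposition \ref{kill}, up to an error which tends to zero in $L^2$,
$$\Hess f_i(W_i)=\nabla(W_if_i)+J_i\nabla f_i=\nabla(W_if_i)+J_iY_i-(2\rho_i)^{-1}(W_if_i)V_i .$$
In the limit, $H(W,W)=\xi^2f$ and $\Pi H(W)=\Pi\nabla(\xi f)+\Pi Y'$.

The block $\Pi H\Pi$ acts on a space of dimension $k$, and its trace is $r^{-2}(\Delta f-\xi^2f)$. Adding the squared norms of the blocks of $H$, we find
\begin{equation}\label{blocks}
r^4|H|^2\ge\frac1k(\Delta_0f)^2+(\xi^2f)^2+2\Gamma_0(\xi f)-4\sqrt{\Gamma_0(f)\Gamma_0(\xi f)}.
\end{equation}
Take $\Psi=\chi(r)\psi$ in (\ref{honda}), where $0\le\chi\in C_c^\infty(1,4)$ and $\int\chi r^{2n-5}dr=1$. We have $|\nabla f|^2=r^{-2}\Gamma(f)$ and $\Delta_\cC r^{-2}=-2(2n-4)r^{-4}$. After integration by parts, the right side of (\ref{honda}) becomes
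$$B_1(\psi,f)-(2n-4)\int\psi\Gamma(f)\le B_1(\psi,f).$$
The proposition follows from (\ref{blocks}) and (\ref{Bl}) with $\lambda=1$.
\end{proof}

\noindent{\bf Step 4. The entropy estimate.} Define the horizontal distance by
$$d_0(x,y)=\sup\{F(y)-F(x):F\in\mathrm{Lip}(\Sigma),\ \Gamma_0(F)\le1\text{ a.e.}\}\in[0,\infty].$$
The purpose of this step is to prove the following.

\begin{prop}\label{box}
There is $c_1(n)\in(0,1]$ such that, with $\kappa=c_1(n)\Theta$,
$$d_0(x,\sigma_hx)^2\ge\kappa h\qquad\text{for all }x\in\Sigma,\ 0<h\le\kappa .$$
\end{prop}

For $s,v\ge0$, define $T_{s,v}=\exp(s\Delta_0+v\xi^2)$ on each eigenspace. These operators are commuting self-adjoint contractions of $L^2$. They preserve $\cA$, constants and integrals, and $T_{t,t}=e^{t\Delta}$. They also preserve positivity. For $T_{0,v}$, this follows from
\begin{equation}\label{gauss}
T_{0,v}f=\int_{\mathbb R}\gamma_v(t)U_tf\,dt,\qquad\gamma_v(t)=(4\pi v)^{-1/2}e^{-t^2/4v}.
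\end{equation}
For $w=T_{s,0}f$ with $f\in\cA$, it follows from $\frac d{ds}\int w_-^2=-2\int\Gamma_0(w_-)\le0$.

When $s,v>0$, the operator $T_{s,v}$ has the kernel
$$u^x_{s,v}=T_{s-\epsilon,v-\epsilon}\,p_\epsilon(x,\cdot)\in\cA,\qquad0<\epsilon<\min(s,v).$$
This is a probability density with a positive lower bound, and it depends smoothly on $(s,v)$. The map $x\mapsto u^x_{s,v}$ is Lipschitz into $L^\infty$, and $u_{s,v}^{\sigma_hx}=U_{-h}u_{s,v}^x$.

\begin{lemma}\label{hell}
If $v\ge s^2$, then $\big\|\sqrt{u^x_{s,v}}-\sqrt{u^y_{s,v}}\big\|_{L^2}\le d_0(x,y)/\sqrt s$.
\end{lemma}
\begin{proof}
By proposition \ref{boch}, (\ref{Bl}) and the inequality $4ab\le\frac2sa^2+2sb^2$,
$$B_s(\psi,f)\ge-\frac2s\int\psi\Gamma_s(f)\qquad(\psi,f\in\cA,\ \psi\ge0).$$
We use the Bakry-\'Emery interpolation \cite{BGL}. Let $\phi\in\cA$. For $0\le t\le s$, put $\psi_t=e^{t\Delta_s}\psi$, $\phi_t=e^{(s-t)\Delta_s}\phi$ and $\Lambda(t)=\int\psi_t\Gamma_s(\phi_t)$. Then
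$$\Lambda'=2B_s(\psi_t,\phi_t)\ge-\frac4s\Lambda,\qquad\frac d{dt}\int\psi_t\phi_t^2=2\Lambda .$$
Hence $\int\psi\,e^{s\Delta_s}(\phi^2)\ge\frac s2(1-e^{-4})\Lambda(0)$. Note that $e^{s\Delta_s}=T_{s,s^2}$. Replace $\phi$ by $T_{0,v-s^2}\phi$ and use Jensen's inequality. With $T=T_{s,v}$, we obtain
\begin{equation}\label{rp}
\Gamma_0(T\phi)\le\frac3s\,T(\phi^2)\quad\text{a.e.}
\end{equation}
By approximation, this holds for all bounded $\phi$.

Write $u^z=u^z_{s,v}$. Let $w=\sqrt{u^y}-\sqrt{u^x}$ and $F(z)=\int w\sqrt{u^z}$. Fix $z_0$ and put $\phi=w/(2\sqrt{u^{z_0}})$. The function $a\mapsto\sqrt a-a/(2\sqrt{a_0})$ has zero derivative at $a_0$. So on $B(z_0,\delta)$, the Lipschitz constant of $F-T\phi$ is $O(\delta)$, and $T(\phi^2)=\frac14\|w\|_{L^2}^2+O(\delta)$. These errors are uniform in $z_0$. Cover $\Sigma$ by finitely many such balls, apply (\ref{rp}) and let $\delta\to0$. This gives $\Gamma_0(F)\le\|w\|_{L^2}^2/s$ almost everywhere. Since $F(y)-F(x)=\|w\|_{L^2}^2$, the lemma follows.
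\end{proof}

Now fix $x$, and write $u=u^x_{s,v}$ and $f=\log u$. Consider the following functions of $(s,v)$:
$$\Ent=-\int uf,\qquad I=\int u\Gamma_0(f),\qquad Z=\int u(\xi f)^2,\qquad K=\int u\Gamma_0(\xi f).$$

\begin{claim}\label{der}
We have $\partial_s\Ent=I$, $\partial_v\Ent=Z$, $\partial_vI=\partial_sZ=-2K$, $\partial_vZ\le0$, and
$$\partial_sI\le-\frac2kI^2+8\sqrt{IK}.$$
\end{claim}
\begin{proof}
The first two formulas follow by integration by parts. They imply $\partial_vI=\partial_sZ$. The functional $\mathcal I(u)=\int\Gamma_0(u)/u$ is invariant under $U_t$, and its second variation in a direction $w$ is $2\int u\Gamma_0(w/u)$. Differentiating $\mathcal I(U_tu)$ twice gives $\partial_vI+2K=0$. In the same way, $\partial_vZ=-2\int u(\xi^2f)^2$.

Finally, $\partial_su=\Delta_0u=u(\Delta_0f+\Gamma_0(f))$. Therefore
\begin{align*}
\partial_sI&=\int\Delta_0u\,\Gamma_0(f)-2\frac{(\Delta_0u)^2}u\\
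&=-\int u\big(\Delta_0f+\Gamma_0(f)\big)\big(2\Delta_0f+\Gamma_0(f)\big)=-2B_0(u,f).
\end{align*}
Here $f\in D(\Delta)$ and $\int u\Delta_0f=-I$. Apply proposition \ref{boch} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{claim}\label{Zb}
For all $s,v>0$, $Z\le\frac1{2v}$. If $v\ge s^2$ and $h>0$, then
$$\sqrt Z\le\frac{2\,d_0(x,\sigma_hx)}{h\sqrt s}+\frac{Ch}v .$$
\end{claim}
\begin{proof}
For $0<v'<v$, write $u=T_{0,v'}u^x_{s,v-v'}$ and $\gamma=\gamma_{v'}$. In (\ref{gauss}), derivatives along $\xi$ can be moved onto $\gamma$. H\"older's inequality then gives
$$\int\frac{(\xi u)^2}u\le\int_{\mathbb R}\frac{(\gamma')^2}\gamma=\frac1{2v'},\qquad
\int\frac{(\xi^2u)^2}u+\frac{(\xi u)^4}{u^3}\le\int_{\mathbb R}\frac{(\gamma'')^2}\gamma+\frac{(\gamma')^4}{\gamma^3}\le\frac C{(v')^2}.$$
Let $v'\to v$. We get $Z\le\frac1{2v}$, and $\|\xi^2g\|_{L^2}\le C/v$ for $g=\sqrt u$. By Taylor's formula,
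$$\tfrac12h\sqrt Z=h\|\xi g\|_{L^2}\le\|U_{-h}g-g\|_{L^2}+\tfrac12h^2\|\xi^2g\|_{L^2}.$$
Lemma \ref{hell} bounds the first term on the right.
\end{proof}

\begin{proof}[Proof of proposition \ref{box}]
Suppose that $0<h\le\kappa\le1$ and $d_0(x,\sigma_hx)^2\le\kappa h$. We will show that $\Theta\le C\kappa$. The proposition then holds with any $c_1<\min(1,1/C)$.

Put $s_1=h/\kappa\in[h,1]$. We restrict $\Ent,I,Z,K$ to the curve
$$v=h^2+s^2,\qquad h^2\le s\le s_1,$$
and use a prime for the derivative in $s$ along it. By claim \ref{Zb}, $s\sqrt Z$ is at most $s/h$, and also at most $2\sqrt{s/s_1}+Ch/s$. Thus
$$s\sqrt Z\le e(s):=C\Big(\min\Big(\frac sh,\frac hs\Big)+\sqrt{\frac s{s_1}}\Big).$$
This function satisfies
\begin{equation}\label{err}
e\le C,\qquad|se'|\le e,\qquad\int_0^{s_1}e\,\frac{ds}s\le C .
\end{equation}

Let $y=sI$. By claim \ref{der}, $2K\le-Z'$ and
$$I'\le-\frac2kI^2+\frac esI+\frac{16s}eK .$$
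For every real $y$, we have $(2+e)y-\frac2ky^2\le\frac k8(2+e)^2\le\frac k2+Ce$. Hence
\begin{equation}\label{ode}
y'\le\frac{(1+e)y-\frac2ky^2}s-\frac{8s^2}eZ'\le\frac{\frac k2-y}s+\frac{Ce}s-\frac{8s^2}eZ' .
\end{equation}
By (\ref{err}), $(s^2/e)'\le3s/e$. Using $s^2Z\le e^2$, we find
$$-\int_{h^2}^{s_1}\frac{s^2}eZ'\,ds\le e(h^2)+3\int_{h^2}^{s_1}\frac{sZ}e\,ds\le C .$$
Since $\partial_vI\le0$, (\ref{heat}) gives $y(h^2)\le h^2I(h^2,h^2)\le m/2$. Also $y(s_1)\ge0$. So integration of (\ref{ode}) yields $\int_{h^2}^{s_1}(y-\frac k2)\frac{ds}s\le C$. As $\Ent'=I+2sZ\le(y+2e^2)/s$, we conclude that
\begin{equation}\label{grow}
\Ent(s_1,h^2+s_1^2)\le\Ent(h^2,h^2+h^4)+\frac k2\log\frac{s_1}{h^2}+C .
\end{equation}

We compare both ends with the heat kernel, using $0\le\partial_v\Ent\le\frac1{2v}$ and (\ref{heat}):
\begin{align*}
\Ent(h^2,h^2+h^4)&\le\Ent(h^2,h^2)+\tfrac12\log2\le m\log h+C,\\
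\Ent(s_1,h^2+s_1^2)&\ge\Ent(s_1,s_1^2)\ge\Ent(s_1,s_1)+\tfrac12\log s_1\ge\log\Theta+\tfrac{m+1}2\log s_1-C .
\end{align*}
Since $k=m-1$, (\ref{grow}) becomes $\log\Theta+\log s_1\le\log h+C$. That is, $\Theta\le C\kappa$.
\end{proof}

\noindent{\bf Step 5. The orbits are minimizing.} It remains to pass from $d_0$ to $d_\Sigma$.

\begin{claim}\label{inf}
Let $F$ be Lipschitz with $\Gamma_0(F)\le1$. For $\tau\in\mathbb R$, put $D_\tau=\sqrt{(F\circ\sigma_{-\tau})^2+\tau^2}$. Then $G=\inf_\tau D_\tau$ is $1$-Lipschitz.
\end{claim}
\begin{proof}
The functions $\Phi_j=\int_{\mathbb R}e^{-jD_\tau}d\tau$ are positive and Lipschitz. Since $\Gamma_0$ is invariant under the flow,
$$\Gamma_0(\Phi_j)^{1/2}\le j\int_{\mathbb R}\frac{|F\circ\sigma_{-\tau}|}{D_\tau}e^{-jD_\tau}d\tau .$$
A change of variable gives $\Phi_j\circ\sigma_t=\int_{\mathbb R}\exp\big(-j\sqrt{(F\circ\sigma_{-\tau})^2+(\tau+t)^2}\big)d\tau$. Hence
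$$|\xi\Phi_j|\le j\int_{\mathbb R}\frac{|\tau|}{D_\tau}e^{-jD_\tau}d\tau .$$
By Minkowski's inequality, $\Gamma(\Phi_j)^{1/2}\le j\Phi_j$. So the functions $-j^{-1}\log\Phi_j$ are $1$-Lipschitz. They converge pointwise to $G$ as $j\to\infty$.
\end{proof}

Let $\kappa$ be as in proposition \ref{box}. Fix $x\in\Sigma$ and $0<\epsilon<t\le\kappa/2$. If $\tau\in[-t,t-\epsilon]$, then $h=t-\tau\in(0,\kappa]$, and
$$d_0(x,\sigma_{t-\tau}x)^2+\tau^2\ge2th+(t-h)^2>t^2 .$$
So there is a Lipschitz function $F$ with $F(x)=0$ and $\Gamma_0(F)\le1$ such that $F(\sigma_{t-\tau}x)^2+\tau^2>t^2$. This inequality persists for nearby $\tau$. Taking the maximum of the absolute values of finitely many such functions, we get one $F$ which works for all $\tau\in[-t,t-\epsilon]$. Every other $\tau$ has $|\tau|\ge t-\epsilon$.

The function $G$ of claim \ref{inf} therefore satisfies $G(x)=0$ and $G(\sigma_tx)\ge t-\epsilon$. Letting $\epsilon\to0$, we obtain $d_\Sigma(x,\sigma_tx)\ge t$. The reverse inequality is in claim \ref{flow}, and the case $t<0$ follows because $\sigma_t$ is an isometry. This proves (\ref{cw}) for admissible cones, with $c(n)=c_1(n)/2$. By claim \ref{adm}, theorem \ref{main} follows. \qed

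\section{\bf{Applications and examples}}

\begin{proof}[Proof of corollary \ref{cor1}]
When $g$ is replaced by $R^{-2}g$, the integral of $|d\omega|^2$ is multiplied by $R^{2-2n}$. So every tangent cone at infinity is admissible.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor2}]
The Reeb field $\xi$ is a unit Killing field. The endomorphism $\nabla\xi$ annihilates $\xi$ and is an isometry of $\xi^\perp$ \cite{Bl}. Splitting the Hessian on $\Sigma$ into blocks, we see that $|\Hess f|^2$ is at least the right side of (\ref{blocks}). So proposition \ref{boch} follows from the classical Bochner formula and (\ref{Bl}). The bounds (\ref{heat}) also hold. Steps 4 and 5 now apply unchanged.
\end{proof}

For theorem \ref{ex}, we vary the cross section slowly along the radius, following Colding and Naber \cite{CN}. K\"ahler versions of their construction are in \cite{Ka} and \cite{DZ}.

\begin{proof}[Proof of theorem \ref{ex}]
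For a metric $g=dr^2+G_r$, put $L=\frac12G_r^{-1}\partial_rG_r$. On the level sets of $r$, the Gauss, Codazzi and Riccati equations give
\begin{equation}\label{ric}
\begin{gathered}
\Ric(\partial_r,\partial_r)=-\tr\partial_rL-|L|^2,\qquad\Ric(\partial_r,\cdot)=\dv L-d\tr L,\\
\Ric|_{\partial_r^\perp}=\Ric(G_r)-\partial_rL-(\tr L)L .
\end{gathered}
\end{equation}
Choose a smooth concave function $h$ on $[0,\infty)$, with $h=r$ near $0$ and $h'=\frac12+\frac1{\log r}$ for large $r$. Then $-h''/h\ge(r\log r)^{-2}$ for large $r$. Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, put $s(r)=\zeta(\delta\log\log r)$, extended by $0$ for small $r$. Then $s=0$ on an interval which exhausts $[0,\infty)$ as $\delta\to0$, and
$$|s'|\le\frac{C\delta}{r\log r},\qquad|s''|\le\frac{C\delta}{r^2}.$$
In both examples we will find a distribution $D\subset\partial_r^\perp$ such that, on the support of $s$, unit vectors $Y\in D$ satisfy
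\begin{equation}\label{three}
\Ric(\partial_r,\partial_r)\ge\frac{1-C\delta^2}{(r\log r)^2},\qquad|\Ric(\partial_r,Y)|\le\frac{C\delta}{r^2\log r},\qquad\Ric(Y,Y)\ge\frac c{r^2}.
\end{equation}
Here $c,C>0$ are independent of small $\delta$. These bounds imply $\Ric\ge0$ on $\mathbb R\partial_r\oplus D$ once $\delta$ is small.

\medskip
(a) By Ebin \cite{E}, there are metrics on $S^m$ with trivial isometry group which are arbitrarily close to the round one. Join one of them to the round metric, normalize the volume along the path and apply Moser's theorem. We get a smooth path $G^s$, $0\le s\le1$, with constant volume form and $\Ric(G^s)\ge\frac{m-1}2$, such that $G^0$ is round and $G^1$ has no nontrivial isometry. Let
$$g=dr^2+h^2G^{s(r)}.$$
Outside the support of $s$, $\Ric\ge0$ since $h$ is concave. In general, $L=h'/h+s'P$, where $P$ is trace free, $|P|\le C$ and $|\dv P|\le C/r$. Since $(h')^2\to\frac14$, (\ref{ric}) gives (\ref{three}) with $D=\partial_r^\perp$. So $\Ric\ge0$, and the tangent cone at infinity is $C(S^m,G^1/4)$.

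In Cartesian coordinates, $g$ is uniformly equivalent to the Euclidean metric, and its first derivatives are $O(1/(1+r))$. Define $J$ by the polar decomposition of the standard symplectic form with respect to $g$. Then $|d\omega|\le C/(1+r)$. The blow-downs of $g$ satisfy $|d\omega|\le C/r$, so $d\omega$ is locally bounded in $L^p$ for each $p<2n$. Their limit is its own tangent cone at the vertex. This proves (a).

\medskip
(b) Write the round metric on $S^{2n-1}$ as $\eta^2+g^0$. Here $g^0$ is the Fubini-Study metric on $\mathbb{CP}^{n-1}$, with $\Ric(g^0)=2n$ and K\"ahler form $\omega^0$, and $d\eta=2\omega^0$. As $n-1\ge2$, there is a smooth path $J^s$ of almost complex structures compatible with $\omega^0$, such that $J^0$ is standard, $J^1$ is not integrable, and the metrics $g^s=\omega^0(\cdot,J^s\cdot)$ have $\Ric(g^s)\ge\frac{3n}2$. Define $f>0$ by $f^2=2\int_0^rh$, and put
$$g=dr^2+h^2\eta^2+f^2g^{s(r)},\qquad\omega=\tfrac12d(f^2\eta)=h\,dr\wedge\eta+f^2\omega^0 .$$
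This is an almost K\"ahler structure on $\mathbb R^{2n}$, standard near the origin. We have $f^3f''=h'f^2-h^2$, which vanishes at $0$ and has derivative $h''f^2\le0$. Thus $f''\le0$, and
$$Q:=-\frac{h''}h-k\frac{f''}f\ge-\frac{h''}h\ge0 .$$

Let $D=\ker\eta\cap\partial_r^\perp$, and let $E$ be the unit vector along the Hopf fibers. On each level set, $E$ is a Killing field. The form $\omega^0$ is coclosed for each $g^s$, and the volume form of $g^s$ is independent of $s$. So the curvature formulas for a circle bundle and (\ref{ric}) give $\Ric(E)=QE$, and
\begin{gather*}
\Ric(\partial_r,\partial_r)=Q+O((s')^2),\qquad\Ric(\partial_r,\cdot)|_D=O(|s'|/r),\\
\Ric|_D=f^{-2}\big(\Ric(g^s)-k(f')^2-2h'\big)+O\big(|s''|+|s'|/r\big).
\end{gather*}
The quantity $k(f')^2+2h'$ is at most $2n$ and tends to $n$. Hence $\Ric\ge0$ outside the support of $s$, and (\ref{three}) holds on that support. So $\Ric\ge0$ everywhere.

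The tangent cone at infinity is given by the same formulas, with $h=r/2$, $f^2=r^2/2$ and $s=1$. The kernel of its Ricci tensor is spanned by $V=r\partial_r$ and $W=JV$. The field $W$ is Killing and its dual form has differential $2\omega$, so $\nabla W=J$. Suppose the cone metric were K\"ahler for some $J'$. Then $J'$ preserves the kernel of the Ricci tensor, so $J'V=\pm W$. Differentiating gives $J'=\pm J$. Thus $J$ is integrable. But the projection to $(\mathbb{CP}^{n-1},J^1)$ is a pseudoholomorphic submersion, so $J^1$ is integrable too. This contradiction proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AH} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).
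\bibitem{An} M. Anderson, \emph{Short geodesics and gravitational instantons}, J. Differential Geom. 31 (1990).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BG} F. Baudoin and N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. 19 (2017).
\bibitem{BN} V. N. Berestovskii and Yu. G. Nikonorov, \emph{Killing vector fields of constant length on Riemannian manifolds}, Siberian Math. J. 49 (2008).
\bibitem{Bl} D. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Birkh\"auser, 2010.
\bibitem{CC1} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{CC2} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
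\bibitem{CN} T. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013).
\bibitem{DL} J. Dai and G. Liu, \emph{Holomorphic functions, limits and deformation finiteness for noncollapsed K\"ahler manifolds}, arXiv:2612.26793.
\bibitem{DZ} J. Dai and W. Zhang, \emph{A complete K\"ahler metric on $\mathbb C^n$ of nonnegative Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, arXiv:2610.32734.
\bibitem{Di} Y. Ding, \emph{Heat kernels and Green's functions on limit spaces}, Comm. Anal. Geom. 10 (2002).
\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. 107 (2017).
\bibitem{E} D. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970.
\bibitem{GM} N. Garofalo and A. Mondino, \emph{Li-Yau and Harnack type inequalities in $RCD^*(K,N)$ metric measure spaces}, Nonlinear Anal. 95 (2014).
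\bibitem{H} S. Honda, \emph{Ricci curvature and $L^p$-convergence}, J. Reine Angew. Math. 705 (2015); arXiv:1212.2052.
\bibitem{JLZ} R. Jiang, H. Li and H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).
\bibitem{Ka} A. Karmakar, \emph{Donaldson-Sun theory in the conic case}, arXiv:2608.18432.
\bibitem{Ke} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).
\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. II}, Interscience, 1969.
\bibitem{L} G. Liu, \emph{On the tangent cone of K\"ahler manifolds with Ricci curvature lower bound}, Math. Ann. 370 (2018); arXiv:1409.4471.
\bibitem{LS} G. Liu and G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below, II}, Comm. Pure Appl. Math. 74 (2021); arXiv:1903.04390.
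\bibitem{NNP} A. Nguyen, S. Ning and L. Pusey-Nazzaro, \emph{An almost K\"ahler Cheeger-Gromoll splitting theorem with applications}, arXiv:2608.18477.
\bibitem{Ni} L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. 14 (2004).
\end{thebibliography}
\end{document}
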